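\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\mca}{\mathcal A}
\newcommand{\mch}{\mathcal H}
\newcommand{\mci}{\mathcal I}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mco}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\sto}{\xrightarrow{\ \mathrm{s}\ }}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\op}{op}

\title{Shift operators and localization at Liouville tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
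\maketitle

\begin{abstract}
Shabtai proved that Berezin--Toeplitz operators and their spectral projections converge strongly to multiplication operators on a Liouville torus, once the joint eigensections of a quantum integrable system are identified with exponentials. We give a short proof of this theorem, including the description of the joint spectrum on which its statement depends. The only semiclassical inputs are the leading order formulas for products, commutators and traces of Toeplitz operators. Lagrangian sections, microsupports and the Bohr--Sommerfeld theorem are not used.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M,\omega)$ is a closed connected K\"ahler manifold with $\dim_\RR M=2n$ and Liouville measure $\mu=|\omega^{\wedge n}|/n!$, and $L\to M$ is a holomorphic Hermitian line bundle of curvature $-i\omega$. We write $\mch_k=H^0(M,L^{\otimes k})$, and $\Pi_k$ for the orthogonal projection of $L^2(M,L^{\otimes k})$ onto $\mch_k$. A bounded Borel function $h:M\to\CC$ is quantized by $T_k(h)s=\Pi_k(hs)$, $s\in\mch_k$. Directly from the definition, $T_k(1)=\Id$, $T_k(h)^*=T_k(\bar h)$, and
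\begin{equation}\label{basic}
\langle T_k(h)s,s\rangle=\int_M h|s|^2d\mu,\qquad \|T_k(h)s\|^2\le\int_M|h|^2|s|^2d\mu .
\end{equation}

We quote three standard properties of this quantization. For smooth $f,g:M\to\CC$, as $k\to\infty$,\footnote{The signs are those of \cite{shabtai}: $\omega(\cdot,X_f)=df$ and $\{f,g\}=X_fg$. The bracket in \cite{charpol} has the opposite sign. Remainders in identities between operators or sections are measured in norm.}
\begin{align}
&\|T_k(f)T_k(g)-T_k(fg)\|_{\op}\le Ck^{-1}\|f\|_{C^2}\|g\|_{C^2},\label{product}\\
&[T_k(f),T_k(g)]=-ik^{-1}T_k(\{f,g\})+\mco(k^{-2}),\label{commutator}\\
&\Tr T_k(f)=\Big(\frac k{2\pi}\Big)^n\int_M f\,d\mu+\mco(k^{n-1}).\label{trace}
\end{align}
The estimate (\ref{product}) is uniform in $f,g$, and the other two will be needed for fixed functions only. See \cite{bms}, and \cite{charpol}, Sect.~1.2, (P2)--(P4), for the form stated here.

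Let $T_k^1,\dots,T_k^n$ be self-adjoint Berezin--Toeplitz operators which commute with one another for large $k$. Of their asymptotic expansions we retain only
\begin{equation}\label{expansion}
T_k^j=T_k(f_0^j)+k^{-1}T_k(f_1^j)+\mco(k^{-2}),
\end{equation}
where $f_0^j,f_1^j$ are smooth and $f_0^j$ is real. Their joint spectrum is denoted by $\sigma_k\subset\RR^n$. We fix a regular value $a_0$ of $f_0=(f_0^1,\dots,f_0^n)$ whose fiber $\Lambda_{a_0}=f_0^{-1}(a_0)$ is nonempty and connected. The functions $f_0^j$ Poisson commute, so this fiber is a Liouville torus, which we identify with $\TT^n=\RR^n/\ZZ^n$.

Shabtai (\cite{shabtai}, Theorem 2.2) showed that the joint eigensections with eigenvalues near $a_0$ can be matched with the exponentials $e_m(\theta)=e^{2\pi i m\cdot\theta}$, $m\in\ZZ^n$, in such a way that quantum observables, even certain discontinuous ones, converge strongly to multiplication operators on $L^2(\TT^n)$. The proof in \cite{shabtai} takes from Charles \cite{charles_bohr} the Bohr--Sommerfeld theorem, the representation of joint eigensections by Lagrangian sections, and the symbol calculus of such sections. It then treats discontinuities by means of microsupport estimates.

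Here we derive the theorem from (\ref{basic})--(\ref{expansion}). The idea is to quantize $e_m$ itself, cut off near the torus. By (\ref{commutator}), the resulting operator $W_m$ translates joint eigenvalues by $2\pi m/k$ in action coordinates, with an error $\mco(k^{-2})$. This error is small enough to allow a number of steps proportional to $k$. A double eigenvalue, or two eigenvalues too close together, would therefore be reproduced throughout a neighborhood of $a_0$, giving twice as many eigenvalues as (\ref{trace}) permits. Hence the spectrum is approximately a lattice of simple eigenvalues, and $W_m$ shifts the eigensections just as multiplication by $e_m$ shifts the exponentials. Approximation by polynomials in $L^2$ completes the proof.

Several of these ideas have appeared before. The closest precedent is the work of Ioos, Kazhdan and Polterovich on almost representations of $\mathfrak{su}(2)$ and of the quantum torus (\cite{ikp}, Sect.~2). They propagate eigenvectors, and pairs of eigenvectors, by approximate ladder operators, and rule out a second chain of eigenvalues by a bound on the total dimension. Sect.~\ref{lattice_sect} adapts that argument to a neighborhood of an arbitrary Liouville torus, with the Weyl law in place of the dimension bound. The interpretation of quantized angle exponentials as shifts goes back to early quantum mechanics. Cushman and \'Sniatycki \cite{cs} develop it in geometric quantization, starting from the Bohr--Sommerfeld lattice, and Karasev \cite{karasev} uses quantized action-angle variables to approximate eigenvalues. Joint spectra are studied from a short list of quantization axioms in \cite{ppv}, concentration of eigensections is deduced from (\ref{product}) in \cite{charpol}, and limits of matrix coefficients for pseudodifferential integrable systems are considered in \cite{zelditch}.

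\section{Main results}

Fix action-angle coordinates $(y,\theta)\in D\times\TT^n$ on a neighborhood $U$ of $\Lambda_{a_0}$, as provided by the Arnold--Liouville theorem (see \cite{duistermaat}). Thus $D\subset\RR^n$ is an open neighborhood of $0$, and
$$\omega=\sum_{j=1}^n dy^j\wedge d\theta^j,\qquad \Lambda_{a_0}=\{y=0\},\qquad f_0=\varphi(y),$$
where $\varphi$ is a diffeomorphism of $D$ onto an open set. The compact set $f_0(M\setminus U)$ does not contain $a_0$, so after shrinking $D$ we may assume that $U=f_0^{-1}(\varphi(D))$. Let $\nu=\varphi'$, with rows $\nu_1,\dots,\nu_n$. Then $X_{f_0^j}=\nu_j(y)\cdot\partial_\theta$ on $U$.

From now on $|\cdot|$ is the maximum norm on $\RR^n$, all assertions concern sufficiently large $k$, and
$$\tau=\frac{2\pi}k .$$
Fix a sequence $p_k\to\infty$ with $p_k=o(k^{1/2})$, and put $\mci_k=\{m\in\ZZ^n : |m|\le p_k\}$. Let $a_{k,0}$ be a point of $\sigma_k$ at minimal Euclidean distance from $a_0$, and set
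$$\mca_k=\big\{a_{k,0}+\tau\nu(0)z \ :\ z\in\RR^n,\ |z|\le\lfloor p_k\rfloor+\tfrac12\big\}.$$
The joint eigenvalues are labelled by the next result, which we prove in Sect.~\ref{lattice_sect}.

\begin{proposition}[\cite{shabtai}, Proposition 2.1]\label{spec_prop}
There are constants $C,c>0$ for which the following hold.
\begin{enumerate}
\item $a_{k,0}=a_0+\mco(k^{-1})$.
\item The set $\sigma_k\cap\mca_k$ consists of distinct simple joint eigenvalues $a_{k,m}$, $m\in\mci_k$, with
$$|a_{k,m}-a_{k,0}-\tau\nu(0)m|\le C|m|^2k^{-2}.$$
\item Each of them is at distance at least $c/k$ from the rest of $\sigma_k$.
\end{enumerate}
\end{proposition}

\subsection{Strong convergence}

We equip $\Lambda_{a_0}=\TT^n$ with the Haar probability measure $d\theta$. Multiplication by $v$ on $L^2(\TT^n)$ is denoted by $\mcm_v$, and strong operator convergence by $\sto$. We prove Shabtai's theorem in the following slightly more general form.

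\begin{theorem}\label{main_thm}
One can choose unit joint eigensections $s_{k,m}$ with joint eigenvalues $a_{k,m}$, $m\in\mci_k$, which have the following property. Let $U_k:\mch_k\to L^2(\TT^n)$ be any linear isometries with $U_ks_{k,m}=e_m$ for $m\in\mci_k$, and write $[Q]^{\TT^n}=U_kQU_k^*$ for $Q\in\End(\mch_k)$.
\begin{enumerate}
\item If $h:M\to\CC$ is a bounded Borel function whose set of discontinuities meets $\Lambda_{a_0}$ in a $d\theta$-null set, then
$$[T_k(h)]^{\TT^n}\sto\mcm_{h_0},\qquad h_0=h|_{\Lambda_{a_0}}.$$
\item Let $g_0:M\to\RR$ be continuous, put $v=g_0|_{\Lambda_{a_0}}$, and let $Q_k\in\End(\mch_k)$ be self-adjoint with $\|Q_k-T_k(g_0)\|_{\op}\to0$. If $\kappa:\RR\to\CC$ is a bounded Borel function which is continuous at $v(\theta)$ for almost every $\theta$, then
$$[\kappa(Q_k)]^{\TT^n}\sto\mcm_{\kappa\circ v}.$$
\end{enumerate}
\end{theorem}

The sections $s_{k,m}$ are orthonormal because their eigenvalues are distinct. The operator $[Q]^{\TT^n}$ equals $U_kQU_k^{-1}$ on the range of $U_k$ and vanishes on its orthogonal complement, as in \cite{shabtai}. The original statement is a special case.

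\begin{corollary}[\cite{shabtai}, Theorem 2.2]
Let $s_{k,m}$ and $U_k$ be as above.
\begin{enumerate}
\item If $h\in C(M)$, and $A\subset M$ is open with $\partial A\cap\Lambda_{a_0}$ null in $\Lambda_{a_0}$, then $[T_k(h\one_A)]^{\TT^n}$ converges strongly to multiplication by $(h\one_A)|_{\Lambda_{a_0}}$.
\item Let $g(\cdot,k)\sim\sum_{j\ge0}g_jk^{-j}$ in $C^\infty(M,\RR)$. If $b_0$ is a regular value of $g_0$ and $g_0^{-1}(b_0)$ meets $\Lambda_{a_0}$ transversally, then
$$\big[\one_{(b_0,\infty)}\big(T_k(g(\cdot,k))\big)\big]^{\TT^n}\sto\mcm_{\one_{A_0}},\qquad A_0=\{g_0>b_0\}\cap\Lambda_{a_0}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
The function $h\one_A$ is continuous outside $\partial A$, so the first part of the theorem applies. In the second case, transversality makes $\{v=b_0\}$ a hypersurface of $\Lambda_{a_0}$, hence a null set. Take $\kappa=\one_{(b_0,\infty)}$ and $Q_k=T_k(g(\cdot,k))$.
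\end{proof}

\begin{remark}
The Bohr--Sommerfeld theorem of \cite{charles_bohr} also locates the lattice in terms of holonomy, and describes it to all orders in $k^{-1}$. We do not recover this information, which plays no role in the statements above.
\end{remark}

\section{Shift operators}\label{shift_sect}

In this section, all remainders are uniform with respect to the unit joint eigensection $s$. We first observe that on such a section, a function of $f_0$ may be replaced by its value at the eigenvalue.

\begin{lemma}\label{freeze}
Fix $h\in C^\infty(M,\CC)$ and $G\in C^\infty(\RR^n)$. If $s$ is a unit joint eigensection with joint eigenvalue $a$, then
$$T_k\big(h\,G(f_0)\big)s=G(a)T_k(h)s+\mco(k^{-1}).$$
\end{lemma}

\begin{proof}
We have
$$h\,\big(G(f_0)-G(a)\big)=\sum_{j=1}^n h_j\,(f_0^j-a^j),\qquad h_j=h\int_0^1(\partial_jG)\big(a+t(f_0-a)\big)dt .$$
Since $a$ stays in a bounded set, $h_j$ and $f_0^j-a^j$ are bounded in $C^2$. By (\ref{product}) and (\ref{expansion}), the quantization of the sum is $\sum_jT_k(h_j)(T_k^j-a^j)+\mco(k^{-1})$. Each $T_k^j-a^j$ annihilates $s$.
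\end{proof}

A function $\psi(y)$ with $\psi\in C_c^\infty(D)$, extended by zero to $M$, has the form $G(f_0)$. Indeed, take $G=\psi\circ\varphi^{-1}$, extended by zero to $\RR^n$.

It is convenient to measure eigenvalues in rescaled action coordinates. If a joint eigenvalue equals $\varphi(\tau x)$ with $\tau x\in D$, we call $x\in\RR^n$ its \textit{position}, and also the position of its eigensections. Let $P_k(x,r)$ be the orthogonal projection onto the span of the joint eigensections whose positions lie in the cube $\{x':|x'-x|\le r\}$. Its rank is denoted by $N_k(x,r)$.

Fix $\delta>0$ with $\{|y|\le2\delta\}\subset D$. The map $\varphi^{-1}$ is defined and Lipschitz on a neighborhood of $\varphi(\{|y|\le2\delta\})$. Hence there is $c_0>0$ such that, for $|\tau x|\le2\delta$ and $0<r\le1$,
\begin{equation}\label{lipschitz}
|a-\varphi(\tau x)|\ge\frac{c_0r}k\quad\text{for every $a\in\sigma_k$ not counted by $N_k(x,r)$.}
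\end{equation}

Choose $\chi\in C_c^\infty(D,[0,1])$ equal to $1$ on $\{|y|\le\delta\}$. For $m\in\ZZ^n$ define
$$w_m=\chi(y)e_m(\theta)\in C^\infty(M,\CC),\qquad W_m=T_k(w_m).$$

\begin{lemma}\label{shift}
Fix $l,m\in\ZZ^n$. Let $s$ be a unit joint eigensection with position $x$, where $|\tau x|\le\delta$. Then
\begin{equation}\label{group_law}
W_lW_ms=W_{l+m}s+\mco(k^{-1}),\qquad W_m^*W_ms=s+\mco(k^{-1}).
\end{equation}
Moreover, there is $B_m>0$, independent of $k$, $s$ and $r$, such that
\begin{equation}\label{localized}
\|W_ms-P_k(x+m,r)W_ms\|\le\frac{B_m}{kr},\qquad 0<r\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $w_lw_m=w_{l+m}\chi(y)$ and $\chi(\tau x)=1$, the first identity follows from (\ref{product}) and Lemma \ref{freeze}. That lemma also gives $W_0s=s+\mco(k^{-1})$. As $W_m^*=W_{-m}$, the second identity follows from the first.

Next, $\{f_0^j,w_m\}=2\pi i(\nu_j(y)\cdot m)w_m$. Put $a=\varphi(\tau x)$. We use (\ref{commutator}) and (\ref{expansion}), and then Lemma \ref{freeze} with $h=w_m$ and $G\circ\varphi=\nu_j\cdot m$ on $\supp\chi$:
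\begin{align*}
(T_k^j-a^j)W_ms=[T_k^j,W_m]s&=\tau\,T_k\big((\nu_j(y)\cdot m)w_m\big)s+\mco(k^{-2})\\
&=\tau\,(\nu_j(\tau x)\cdot m)\,W_ms+\mco(k^{-2}).
\end{align*}
By Taylor's formula, $b=\varphi(\tau(x+m))$ equals $a+\tau\nu(\tau x)m+\mco(k^{-2})$. Therefore $(T_k^j-b^j)W_ms=\mco(k^{-2})$. Expanding $W_ms$ in a joint eigenbasis and applying (\ref{lipschitz}), we obtain
$$\Big(\frac{c_0r}k\Big)^2\|W_ms-P_k(x+m,r)W_ms\|^2\le\sum_{j=1}^n\|(T_k^j-b^j)W_ms\|^2=\mco(k^{-4}),$$
which is (\ref{localized}).
\end{proof}

\section{The Bohr--Sommerfeld lattice}\label{lattice_sect}

This section proves Proposition \ref{spec_prop}. We start with the Weyl law, which says that on average there is one position per unit cube.

\begin{lemma}\label{weyl}
For fixed $0<\rho\le\delta/2\pi$, we have $N_k(0,\rho k)=(2\rho k)^n+o(k^n)$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(D)$. Compute the trace of $T_k(\psi(y))$ in a joint eigenbasis, using Lemma \ref{freeze} with $h=1$, and compare with (\ref{trace}). Since $\dim\mch_k=\mco(k^n)$, again by (\ref{trace}), we get
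$$\sum_x\psi(\tau x)=\tau^{-n}\int_D\psi\,dy+\mco(k^{n-1}),$$
where $x$ runs over the positions, with multiplicity. Now approximate the indicator function of $\{|y|\le2\pi\rho\}$ from above and below by such $\psi$.
\end{proof}

The shift operators transport one eigenvalue, or two, over distances of order $k$. Put $\varepsilon=\delta/8\pi$.

\begin{lemma}\label{transport}
There is $C_1>0$ such that for all $x\in\RR^n$ and $m\in\ZZ^n$ with $|x|,|m|\le\varepsilon k$, all $0\le r\le1$, and $d\in\{1,2\}$,
$$N_k(x,r)\ge d\quad\Longrightarrow\quad N_k\Big(x+m,\ r+\frac{C_1|m|}k\Big)\ge d .$$
\end{lemma}

\begin{proof}
Let $u$ be a standard basis vector or its negative, and let $B$ be the largest of the $2n$ constants $4B_u$. Consider any cube contained in $\{x':|\tau x'|\le\delta\}$, with center $z$ and radius $t$, such that $N_k(z,t)\ge d$. Choose orthonormal joint eigensections $s_1,\dots,s_d$ with positions in it, and put $P=P_k(z+u,t+B/k)$.

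By (\ref{group_law}), the Gram matrix of the sections $W_us_i$ is $\Id+\mco(k^{-1})$. By (\ref{localized}) with radius $B/k$, we have $\|W_us_i-PW_us_i\|\le\frac14$. Thus every unit vector $s$ in the span of the $s_i$ satisfies
$$\|PW_us\|\ge1-\frac{\sqrt d}4-\mco(k^{-1})>0 .$$
So $PW_u$ is injective on this span, and $N_k(z+u,t+B/k)\ge d$.

Now go from $x$ to $x+m$ in at most $n|m|$ such steps, monotonically in each coordinate, and take $C_1=nB$. All the cubes along the way lie in $\{|x'|\le2\varepsilon k+1+C_1\varepsilon\}$. For large $k$ this set is contained in $\{|\tau x'|\le\delta\}$, so every step is allowed.
\end{proof}

\begin{lemma}\label{separation}
We have $N_k(0,1)\ge1$, and $N_k(x,\frac13)\le1$ whenever $|x|\le2\sqrt k$.
\end{lemma}

\begin{proof}
By Lemma \ref{weyl}, there are positions of norm at most $\varepsilon k/2$. Let $x$ be one of least norm, and choose $m\in\ZZ^n$ with $|x+m|\le\frac12$. Lemma \ref{transport} with $d=1$, $r=0$ gives a position within $C_1|m|/k$ of $x+m$. By minimality, $|x|\le\frac12+C_1(|x|+1)/k$, whence $|x|\le1$.

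For the second claim, fix $0<\rho<\varepsilon$ with $C_1\rho<\frac16$. Suppose that $N_k(x,\frac13)\ge2$ for some $|x|\le2\sqrt k$. The cubes of radius $\frac13+C_1\rho<\frac12$ centered at the points $x+m$, with $m\in\ZZ^n$ and $|m|\le\rho k$, are disjoint. By Lemma \ref{transport}, each contains at least two positions, counted with multiplicity. Hence
$$N_k\big(0,\rho k+2\sqrt k+1\big)\ge2(2\rho k-1)^n .$$
By Lemma \ref{weyl} and monotonicity in the radius, the left side is $(2\rho k)^n+o(k^n)$. So this inequality, which does not involve $x$, fails for all large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spec_prop}]
The first item follows from $N_k(0,1)\ge1$. In particular, the position $x_0$ of $a_{k,0}$ is bounded. For $m\in\mci_k$, Lemma \ref{transport} gives a joint eigenvalue $a_{k,m}$ whose position $x_m$ satisfies
\begin{equation}\label{positions}
|x_m-x_0-m|\le C_1|m|/k=o(1).
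\end{equation}
These eigenvalues are therefore distinct. Two points at distance at most $\frac23$ lie in a common cube of radius $\frac13$, so Lemma \ref{separation} yields
\begin{equation}\label{isolated}
N_k(x_m,\tfrac23)=1 .
\end{equation}
Thus $a_{k,m}$ is simple, and (\ref{lipschitz}) gives the third item. For $m\ne0$, Taylor's formula for $\varphi$ at $0$ and (\ref{positions}) give
$$a_{k,m}-a_{k,0}=\varphi(\tau x_m)-\varphi(\tau x_0)=\tau\nu(0)m+\mco(|m|^2k^{-2}).$$
The remainder is $o(k^{-1})$ uniformly on $\mci_k$, so $a_{k,m}\in\mca_k$.

Conversely, let $a=a_{k,0}+\tau\nu(0)z\in\sigma_k$ with $|z|\le\lfloor p_k\rfloor+\frac12$. By Taylor's formula for $\varphi^{-1}$ at $a_0$, the position of $a$ is $x_0+z+\mco(p_k^2/k)$. Choose $m\in\mci_k$ with $|z-m|\le\frac12$. Then this position is within $\frac12+o(1)$ of $x_m$, and $a=a_{k,m}$ by (\ref{isolated}).
\end{proof}

\section{Proof of Theorem \ref{main_thm}}

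\subsection{The joint eigensections}

Since the eigenvalues $a_{k,m}$ are simple, only the phases of the sections $s_{k,m}$ remain to be chosen. Take any unit joint eigensection $s_{k,0}$ for $a_{k,0}$, and choose the others so that
$$\langle W_ms_{k,0},s_{k,m}\rangle\ge0,\qquad m\in\mci_k .$$
For $m=0$ this holds automatically, as $\chi\ge0$. Every fixed $m\in\ZZ^n$ belongs to $\mci_k$ for large $k$.

\begin{lemma}\label{eigen_shift}
For fixed $l,m\in\ZZ^n$,
\begin{equation}\label{shift_eq}
W_ls_{k,m}=s_{k,l+m}+\mco(k^{-1}).
\end{equation}
Moreover, the probability measures $|s_{k,m}|^2\mu$ on $M$ converge weakly to the measure $d\theta$ on $\Lambda_{a_0}$.
\end{lemma}

\begin{proof}
By (\ref{positions}) and (\ref{isolated}), $P_k(x_0+m,\frac13)$ is the projection onto $\CC s_{k,m}$. So (\ref{localized}) reads
$$W_ms_{k,0}=\langle W_ms_{k,0},s_{k,m}\rangle s_{k,m}+\mco(k^{-1}).$$
The coefficient is nonnegative, and the left side has norm $1+\mco(k^{-1})$ by (\ref{group_law}). Hence $W_ms_{k,0}=s_{k,m}+\mco(k^{-1})$ for every fixed $m$. Applying $W_l$ and using (\ref{group_law}), we get (\ref{shift_eq}).

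Next, take $h=1$ and $G(a)=\sum_j(a^j-a_0^j)^2$ in Lemma \ref{freeze}. By (\ref{basic}),
$$\int_MG(f_0)|s_{k,m}|^2d\mu=G(a_{k,m})+\mco(k^{-1})\to0 .$$
Thus every weak limit point of $|s_{k,m}|^2\mu$ is supported on $\Lambda_{a_0}$. There $w_l=e_l$, and by (\ref{shift_eq}),
$$\int_Mw_l|s_{k,m}|^2d\mu=\langle W_ls_{k,m},s_{k,m}\rangle\to\begin{cases}1&\text{if }l=0,\\0&\text{if }l\ne0.\end{cases}$$
So every limit point has the Fourier coefficients of $d\theta$, and therefore equals $d\theta$. Since $M$ is compact, the whole sequence converges.
\end{proof}

\subsection{Toeplitz operators and spectral projections}

Discontinuities are handled by the following form of the portmanteau theorem (\cite{billingsley}, Sect.~2). If probability measures $\lambda_k$ on a compact metric space converge weakly to $\lambda$, then $\int F\,d\lambda_k\to\int F\,d\lambda$ for every bounded Borel function $F$ whose discontinuities form a $\lambda$-null set.

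In both parts of the theorem the operators are uniformly bounded, so it suffices to prove convergence on each $e_m$. Fix $m$, and note that $[Q]^{\TT^n}e_m=U_kQs_{k,m}$ for large $k$.

\begin{proof}[Proof of Theorem \ref{main_thm}, part 1]
Let $q=\sum c_le_l$ be a trigonometric polynomial, and put $w=\sum c_lw_l$. By (\ref{shift_eq}),
$$U_kT_k(w)s_{k,m}\to\sum c_le_{l+m}=qe_m .$$
By (\ref{basic}), Lemma \ref{eigen_shift} and the portmanteau theorem,
$$\|T_k(h-w)s_{k,m}\|^2\le\int_M|h-w|^2|s_{k,m}|^2d\mu\to\|h_0-q\|_{L^2(\TT^n)}^2 .$$
The triangle inequality now gives
$$\limsup_{k\to\infty}\|U_kT_k(h)s_{k,m}-h_0e_m\|\le2\|h_0-q\|_{L^2(\TT^n)} .$$
The right side can be made arbitrarily small by the choice of $q$.
\end{proof}

The second part follows from the first by the classical principle that strong convergence of self-adjoint operators passes to their functional calculus (cf.~\cite{reed_simon}, Theorem VIII.24). We include the argument.

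\begin{proof}[Proof of Theorem \ref{main_thm}, part 2]
By part 1, $[Q_k]^{\TT^n}\sto\mcm_v$. The map $[\,\cdot\,]^{\TT^n}$ is multiplicative, and products of strongly convergent sequences converge strongly. Hence, for every polynomial $q$ in one variable,
\begin{equation}\label{polynomials}
U_kq(Q_k)s_{k,m}\to(q\circ v)e_m .
\end{equation}
Let $\lambda_k$ be the spectral measure of $Q_k$ in the state $s_{k,m}$, and let $\lambda$ be the image of $d\theta$ under $v$. These probability measures are supported in a common compact interval. Pairing (\ref{polynomials}) with $e_m$ gives $\int q\,d\lambda_k\to\int q\,d\lambda$, so $\lambda_k\to\lambda$ weakly. By hypothesis $\kappa$ is continuous $\lambda$-almost everywhere, and therefore
$$\|(\kappa-q)(Q_k)s_{k,m}\|^2=\int|\kappa-q|^2d\lambda_k\to\|\kappa-q\|^2_{L^2(\lambda)}=\|\kappa\circ v-q\circ v\|^2_{L^2(\TT^n)} .$$
Together with (\ref{polynomials}), this gives
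$$\limsup_{k\to\infty}\|U_k\kappa(Q_k)s_{k,m}-(\kappa\circ v)e_m\|\le2\|\kappa-q\|_{L^2(\lambda)} .$$
Polynomials are dense in $L^2(\lambda)$, so the left side is zero.
\end{proof}

\end{document}
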